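\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\P{{\mathbb{P}}}
\def\A{{\mathbb{A}}}
\def\K{{\mathbb{K}}}
\def\Gm{{\mathbb{G}_m}}
\def\cO{{\mathcal{O}}}
\DeclareMathOperator{\Vel}{Vel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Principal bundles over algebraically elliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth projective variety of positive dimension is algebraically elliptic in the sense of Gromov if and only if its punctured affine cone is. This was known only under additional hypotheses on the variety. More generally, we prove that in characteristic zero a connected principal bundle under a linear algebraic group, over an arbitrary elliptic variety, is elliptic if and only if its invertible regular functions are constant.
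\end{abstract}
\maketitle

\section{Elliptic varieties and their cones}\label{intro}
We are concerned here with the passage of Gromov's algebraic ellipticity from the base of a principal bundle to its total space. Fix an algebraically closed field $\K$ of characteristic zero. Unless otherwise stated, a \emph{variety} is smooth, irreducible and separated over $\K$. Principal bundles are locally trivial in the \'etale topology.

A \emph{spray} on a variety $X$ is a triple $(E,p,s)$, where $p:E\to X$ is a vector bundle and $s:E\to X$ is a morphism with $s(0_x)=x$ for every $x\in X$. It is \emph{dominating} if each restriction $s:E_x\to X$ has surjective differential at $0_x$. Following Gromov \cite[\S3.5]{Gro89}, we call $X$ \emph{elliptic} if it carries a dominating spray. We refer to \cite{Zai24} for a survey of these varieties.

There is a local form of this notion. A \emph{local spray} at $x\in X$ is a morphism
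\[
c:U\times\A^m\to X,\qquad c(y,0)=y\quad\mbox{for all }y\in U,
\]
where $U$ is an affine open neighborhood of $x$. If $m=1$ we call $c$ a \emph{line spray}, and we call $\partial_tc(x,0)\in T_xX$ its \emph{velocity}. Let $\Vel_x(X)\subset T_xX$ be the span of the velocities of all line sprays at $x$. We will use two known facts. The first is Gromov's localization lemma \cite[3.5.B]{Gro89}. The second follows from it and from the equivalence of ellipticity and subellipticity, due to Kaliman and Zaidenberg \cite{KZ24a}; see also \cite[\S1]{Zai24}.

\begin{theorem}[\cite{Gro89,KZ24a}]\label{local}
Let $X$ be a variety.
\begin{enumerate}
\item For every local spray $c:U\times\A^m\to X$, there are a spray $(E,p,s)$ on $X$ and a trivialization of $E$ over $U$ which identifies $s$ with $c$.
\item $X$ is elliptic if and only if $\Vel_x(X)=T_xX$ for every $x\in X$.
\end{enumerate}
\end{theorem}

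Let $X\subset\P^N$ be projective of positive dimension, and let $\widehat X\subset\A^{N+1}\setminus\{0\}$ be its \emph{punctured cone}. It is a principal $\Gm$-bundle over $X$. As every morphism $\A^1\to\Gm$ is constant, no spray on $\widehat X$ can move points inside the fibers. It is then a real question whether $\widehat X$ must be elliptic when $X$ is.

This problem was taken up by Kaliman and Zaidenberg \cite{KZ24b}, who solved it for flag varieties and for rational surfaces, among others. The answer was later shown to be positive for uniformly rational varieties \cite{AKZ24}, for cubic hypersurfaces \cite{KZ25}, and for quartic double spaces \cite{DKZ26a}. Kaliman \cite{Kal24} treated all nontrivial $\Gm$-bundles over complete uniformly rational varieties. The most general criterion known to us is \cite[Lemma 4.1]{DKZ26a}. It asks for line sprays which extend to morphisms $U\times\P^1\to X$ and whose velocities span the tangent space, at every point of $X$. We do not know whether every projective elliptic variety has such sprays, and an affine one of positive dimension never does.

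Let us first record the elementary half of the picture. If $T$ is a torus, $P\to X$ is a principal $T$-bundle and $\chi$ is a character of $T$, we write $P_\chi$ for the induced $\Gm$-bundle. Part (2) below is essentially L\'arusson's lemma, see \cite[Lemma 3.6]{AKZ24}.

\begin{proposition}\label{necessary}
Let $\pi:P\to X$ be a principal $T$-bundle.
\begin{enumerate}
\item Every invertible regular function on an elliptic variety is constant.
\item If $P$ is elliptic, then so is $X$.
\item Suppose that $\cO(X)^*=\K^*$. Then $\cO(P)^*=\K^*$ if and only if the homomorphism
\begin{equation}\label{type}
\Hom(T,\Gm)\to\Pic(X),\qquad\chi\mapsto[P_\chi]
\end{equation}
is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
An elliptic variety is dominated by an affine space, which gives (1). For (2), let $x\in X$ and let $\sigma$ be a section of $\pi$ near $x$. If $c$ is a line spray at $\sigma(x)$, then $\pi(c(\sigma(y),t))$ is a line spray at $x$. Hence $\Vel_x(X)$ contains $d\pi(\Vel_{\sigma(x)}(P))$, and we apply Theorem \ref{local}.

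For (3), recall that an invertible function on a torus is a constant multiple of a character. So every $f\in\cO(P)^*$ is semi-invariant, of some weight $\chi$. If $\chi$ is trivial, then $f$ comes from $X$ and is constant. In general, the invertible functions of weight $\chi$ are the trivializations of $P_\chi$.
\end{proof}

We are left with the following questions.
\begin{itemize}
\item Is the punctured cone over every projective elliptic variety of positive dimension elliptic?
\item For a torus bundle over an elliptic variety, complete or not, are the invertible functions the only obstruction to ellipticity?
\item What happens for other structure groups?
\end{itemize}
We answer all three. In Theorem \ref{main} we prove that \emph{a connected principal bundle $P$ under a linear algebraic group over an elliptic variety is elliptic if and only if $\cO(P)^*=\K^*$}. The statement on cones is Corollary \ref{cones}.

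In Section \ref{lifts} we lift sprays to a torus bundle, and review the known method in order to compare it with ours. In Section \ref{poles} we introduce the poles of a spray. These are divisors at infinity along which the spray keeps taking values in $X$, and each of them has a cocharacter of $T$ as its type. We show that there are enough types if $\cO(P)^*=\K^*$ (Proposition \ref{enough}). The core of the paper is Section \ref{lines}, where a pole is used to produce a vertical velocity at every point of $P$ (Proposition \ref{vertical}). The main results are deduced in Section \ref{results}, and some remaining problems are listed in Section \ref{final}.

\section{Lifting sprays to torus bundles}\label{lifts}
Until the end of Section \ref{lines}, $T$ is a torus and $\pi:P\to X$ is a principal $T$-bundle. We write the action as $(g,q)\mapsto g\cdot q$. For a cocharacter $\lambda:\Gm\to T$ and $q\in P$, set
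\[
\xi_\lambda(q):=\frac{d}{dz}\Big|_{z=1}\lambda(z)\cdot q\ \in\ \ker(d_q\pi).
\]
If a set of cocharacters spans $\Hom(\Gm,T)\otimes\mathbb{Q}$, then the corresponding vectors span $\ker(d_q\pi)$, because $\K$ has characteristic zero.

\subsection{Horizontal directions}
The following lemma is standard; compare \cite{KZ24b}.

\begin{lemma}\label{lift}
Let $U\subset X$ be open, $p:E\to U$ a vector bundle, and $s:E\to X$ a morphism with $s(0_y)=y$ for all $y\in U$. There is a unique $T$-equivariant morphism
\[
\tilde s:E\times_U\pi^{-1}(U)\to P
\]
such that $\pi(\tilde s(e,q))=s(e)$ and $\tilde s(0_{\pi(q)},q)=q$.
\end{lemma}

\begin{proof}
Such a morphism is the same as an isomorphism of $T$-bundles $p^*P\to s^*P$ which is the identity on the zero section. Restriction to the zero section is an isomorphism $\Pic(E)\to\Pic(U)$, so the two bundles are isomorphic. Any two isomorphisms differ by a morphism $E\to T$, and these are exactly the pullbacks of the morphisms $U\to T$. Hence precisely one of them has the required normalization.
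\end{proof}

In particular, a line spray $c$ at $x$ lifts to $\tilde c:\pi^{-1}(U)\times\A^1\to P$, which is a line spray at every $q\in\pi^{-1}(x)$. Therefore
\begin{equation}\label{horizontal}
d\pi\big(\Vel_q(P)\big)=T_{\pi(q)}X\quad\mbox{for all }q\in P,\quad\mbox{if $X$ is elliptic.}
\end{equation}

\subsection{Sprays by projective lines}\label{known}
Here is the mechanism behind the criteria in \cite{KZ24b,DKZ26a}. Let $T=\Gm$. Suppose that a line spray $c$ extends to $U\times\P^1$, and that the pullback of $P$ has degree $e\neq0$ on these projective lines. Then $c(y,t/(1-t))$ is a second line spray with the same velocity. Its lift is
\[
(1-t)^{\pm e}\cdot\tilde c\big(q,t/(1-t)\big),
\]
so the velocities of the two lifts differ by a nonzero vertical vector.

We keep from this argument the idea of comparing two lifts with the same velocity in $X$. However, for an arbitrary spray we have no control near $(x,\infty)$, so we cannot move the point at infinity. We will leave it in place, and let a second spray go to infinity at finite values of $t$, chosen so that $c(x,t)$ is in general position.

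\section{The poles of a spray}\label{poles}
Let $(E,p,s)$ be a spray such that $(p,s):E\to X\times X$ is dominant. We regard $\K(X\times X)$ as a subfield of $\K(E)$. Choose a rational section $\sigma$ of $\pi$, and define a rational map $u:E\dashrightarrow T$ by
\begin{equation}\label{defu}
\tilde s\big(e,\sigma(p(e))\big)=u(e)\cdot\sigma(s(e)).
\end{equation}

\begin{definition}\label{defpole}
A \emph{pole} of $(E,p,s)$ is a divisorial valuation $v:\K(E)^*\to\mathbb{Z}$ which is trivial on $\K(X\times X)$. Its \emph{type} is the cocharacter $\lambda$ of $T$ such that $\langle\chi,\lambda\rangle=v(\chi\circ u)$ for every character $\chi$.
\end{definition}

Changing $\sigma$ multiplies $\chi\circ u$ by an element of $\K(X\times X)^*$, so the type does not depend on $\sigma$. Whenever we speak of a pole of a spray, the dominance of $(p,s)$ is understood.

\begin{example}
Let $X=\P^1$, $P=\A^2\setminus\{0\}$ and $\sigma(z)=(z,1)$. The product of two elementary matrices, with off-diagonal entries $a$ and $b$, defines a spray on $\P^1\times\A^2$ whose lift sends $(z,1)$ to $(z+a,\,1+b(z+a))$. Thus
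\[
u=1+b(z+a),\qquad s=\frac{z+a}{u},\qquad\K(z,a,b)=\K(z,s,u).
\]
The order of vanishing along $u=0$ in the coordinates $(z,s,u)$ is a pole of type $1$. Along it, $b=(u-1)/(su)$ becomes infinite while $s$ stays finite.
\end{example}

\begin{proposition}\label{enough}
Suppose that $X$ is elliptic and $\cO(P)^*=\K^*$. For every nontrivial character $\chi$ of $T$, some spray on $X$ has a pole whose type $\lambda$ satisfies $\langle\chi,\lambda\rangle\neq0$.
\end{proposition}

\begin{proof}
The morphism $P\to P_\chi$ is surjective, so $\cO(P_\chi)^*=\K^*$. Passing to $P_\chi$ replaces $u$ with $\chi\circ u$. Hence we may assume that $T=\Gm$ and $\chi$ is the identity.

Set $n:=\dim X$, and fix a dominating spray $(E,p,s)$. For $q\in P$, consider the closed subsets of $P$
\[
\Sigma_q:=\overline{\{\tilde s(e,q):e\in E_{\pi(q)}\}},\qquad
\Sigma'_q:=\overline{\{\tilde s(e',\tilde s(e,q)):e\in E_{\pi(q)},\ e'\in E_{s(e)}\}}.
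\]
Both are irreducible, and $\Sigma_q\subset\Sigma'_q$. Also, $\Sigma_q$ contains $q$ and dominates $X$, so $\dim\Sigma_q\geq n$. We claim that $\Sigma'_q=P$ for some $q$.

Suppose not. Then $\Sigma_q=\Sigma'_q$ has dimension $n$ for every $q$. Hence $\Sigma_{q'}\subset\Sigma_q$ for all $q'$ of the form $\tilde s(e,q)$. These points are dense in $\Sigma_q$, so their preimage is dense in the vector bundle $E\times_X\Sigma_q$, and $\tilde s$ maps this whole bundle into $\Sigma_q$. By comparing dimensions, we get $\Sigma_{q'}=\Sigma_q$ for every $q'\in\Sigma_q$. Thus the sets $\Sigma_q$ form a partition of $P$.

As $\Sigma_{g\cdot q}=g\cdot\Sigma_q$, the group $\Gm$ permutes these sets. It does so transitively, because any two of them meet a common fiber of $\pi$. Let $\Sigma$ be one of them. It dominates $X$ and is different from $P$, so its stabilizer is a finite group $\mu_d$. The action now induces a bijective morphism
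\[
(\Gm\times\Sigma)/\mu_d\to P,\qquad(g,q)\mapsto g\cdot q.
\]
Its source is integral, $P$ is normal and the characteristic is zero, so it is an isomorphism by Zariski's Main Theorem. Then $g\cdot q\mapsto g^d$ is a nonconstant invertible function on $P$, a contradiction. The claim follows.

Choose $q$ with $\Sigma'_q=P$, and an affine neighborhood $U$ of $\pi(q)$ with $E|_U=U\times\A^m$. Let $\varepsilon_1,\ldots,\varepsilon_l$ be sections generating $s^*E$ over $U\times\A^m$. Then
\[
(y,a,b)\mapsto s\Big(\sum_{i=1}^lb_i\,\varepsilon_i(y,a)\Big)
\]
is a local spray $U\times\A^{m+l}\to X$. By the uniqueness in Lemma \ref{lift}, its lift is obtained by applying $\tilde s$ twice, so it maps $\A^{m+l}\times\{q\}$ dominantly to $P$. Extend it to a spray $(E_1,p_1,s_1)$ on $X$ by Theorem \ref{local}(1). The morphism
\[
E_1\times_XP\to P\times P,\qquad(e,q')\mapsto\big(q',\tilde s_1(e,q')\big)
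\]
has surjective differential at a general point of the fiber over $q$, and hence is dominant. In terms of \eqref{defu}, this says that $(p_1,s_1,u):E_1\dashrightarrow X\times X\times\Gm$ is dominant. So $u$ is transcendental over the field $F:=\K(X\times X)$. On a normal projective model of $\K(E_1)$ over $F$, the function $u$ then vanishes along some prime divisor. The valuation of this divisor is a pole with $v(u)>0$.
\end{proof}

We will work with a pole through the following chart.

\begin{lemma}\label{chart}
Let $v$ be a pole of $(E,p,s)$ of type $\lambda$. Let $X_0\subset X$ be a dense affine open set on which $\sigma$ is regular and $E|_{X_0}=X_0\times\A^m$, with fiber coordinates $z=(z_1,\ldots,z_m)$. There exist an affine variety $\Omega$, a function $\delta\in\cO(\Omega)$ whose divisor is a prime divisor $D$, and $b\in\cO(X_0)[z]$, such that:
\begin{enumerate}
\item $\cO(\Omega)[1/\delta]=\cO(X_0)[z,1/b]$, and $v$ is the order of vanishing along $D$;
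\item $p$ and $s$ extend to morphisms $\Omega\to X_0$, the map $p:D\to X_0$ is dominant, and $(p,\delta):\Omega\to X_0\times\A^1$ is smooth;
\item $\lambda(\delta)^{-1}u$ extends to a morphism $u_0:\Omega\to T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a smooth affine model $\Omega$ of $\K(E)$ on which $v$ is given by a smooth prime divisor $D=\operatorname{div}(\delta)$. As $v$ is trivial on $\K(X\times X)$, both $p$ and $s$ are regular at the generic point of $D$ and send it to the generic point of $X$. By generic smoothness, $p|_D$ is a submersion at a general point of $D$, and hence so is $(p,\delta)$. By the definition of $\lambda$, the map $\lambda(\delta)^{-1}u$ is regular at the generic point of $D$. Thus (2) and (3) hold after inverting a function which does not vanish identically on $D$.

Now choose $b\neq0$ such that the open set $\{b\neq0\}$ of $X_0\times\A^m$ is identified with an open subset of $\Omega\setminus D$. Let $h\in\cO(\Omega)$ vanish on its complement in $\Omega\setminus D$, but not identically on $D$. Write $h=b'/b^k$ with $b'\in\cO(X_0)[z]$. Replacing $\Omega$ with $\{h\neq0\}$ and $b$ with $bb'$, we get (1).
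\end{proof}

\section{Affine lines with a prescribed pole}\label{lines}
In this section $X$ is elliptic, $x\in X$ is an arbitrary point, and we keep the notation of Lemma \ref{chart}. The point $x$ need not lie in $X_0$, and $p:D\to X_0$ need not have a rational section. Our first lemma deals with both difficulties. Its proof uses a substitution of high degree, as in Noether normalization.

\begin{lemma}\label{multisection}
There exist a line spray $c:U\times\A^1\to X$ at $x$ and a monic polynomial $\Psi\in\cO(U)[t]$ of positive degree such that the subscheme $Z=\{\Psi=0\}$ of $U\times\A^1$ has the following properties:
\begin{enumerate}
\item $\Psi(y,0)$ is invertible on $U$, and $\partial_t\Psi(x,0)\neq0$;
\item there is $a\in\cO(U)[t]$, invertible on $Z$, with $c(\{a\neq0\})\subset X_0$;
\item $c|_Z$ factors through $p:D\to X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic fiber of $p:D\to X_0$ has a point over a finite extension of $\K(X)$. By choosing a primitive element, we get a dense affine open set $X_1\subset X_0$, a monic polynomial $\Phi_0\in\cO(X_1)[\theta]$ of degree $d\geq1$, and a morphism over $X_0$
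\begin{equation}\label{point}
\Spec\big(\cO(X_1)[\theta]/(\Phi_0)\big)\to D.
\end{equation}
A dominating spray sends some vector over $x$ into $X_1$. Extending this vector to a local section and multiplying it by $t$, we obtain a line spray $c:U\times\A^1\to X$ with $c(x,1)\in X_1$. Choose $a\in\cO(U)[t]$ with $a(x,1)\neq0$ and $c(\{a\neq0\})\subset X_1$. For $r$ large enough,
\[
\Phi(y,t,\theta):=a^{rd}\,(c^*\Phi_0)(\theta/a^r)
\]
belongs to $\cO(U)[t,\theta]$, and it is monic of degree $d$ in $\theta$.

Let $N\geq2$ be larger than the degree of $\Phi$ in $t$. For $g_0,g_1\in\K$, set
\[
g(t):=t^N+g_1t+g_0,\qquad\Psi(y,t):=\Phi(y,t,g(t)).
\]
Then $\Psi$ is monic of degree $Nd$ in $t$. For any fixed $t_0\in\K$, the value $\Psi(x,t_0)$ is a polynomial in $(g_0,g_1)$ which is monic of degree $d$ in $g_0$. Moreover,
\[
\partial_t\Psi(x,0)=\partial_t\Phi(x,0,g_0)+g_1\,\partial_\theta\Phi(x,0,g_0)
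\]
is a nonzero polynomial in $(g_0,g_1)$, as $\partial_\theta\Phi$ has leading coefficient $d$. So we can choose $(g_0,g_1)$ in such a way that $\partial_t\Psi(x,0)\neq0$ and $\Psi(x,t)$ does not vanish at any of the finitely many roots of $t\,a(x,t)$.

Since $Z$ is finite over $U$, the image of $Z\cap\{ta=0\}$ in $U$ is closed, and it does not contain $x$. After shrinking $U$, both $t$ and $a$ are invertible on $Z$. This gives (1) and (2). Finally, $g(t)/a^r$ is a root of $c^*\Phi_0$ in $\cO(Z)$, and (3) follows from \eqref{point}.
\end{proof}

Next we construct a section of $c^*E$ which runs into $D$ along $Z$. The perturbation step in the proof is similar to the one used by Banecki in \cite[\S2]{Ban24}.

\begin{lemma}\label{section}
With $c$, $\Psi$ and $Z$ as above, there is a section $\zeta$ of $c^*E$ over $(U\times\A^1)\setminus Z$ such that:
\begin{enumerate}
\item $\zeta$ is divisible by $t^2$;
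\item regarded as a map to $E$, $\zeta$ extends to a morphism from an open neighborhood of $Z$ to $\Omega$, on which $\delta\circ\zeta$ is $\Psi$ times an invertible function.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $A:=\cO(U)[t]$, and let $\hat A$ be its $\Psi$-adic completion. The function $a$ is invertible in $\hat A$, so $c$ induces a morphism $\Spec\hat A\to X_0$. By Lemma \ref{multisection}(3), the morphism $(c,\Psi):\Spec\hat A\to X_0\times\A^1$ lifts to $\Omega$ modulo $\Psi$. As $(p,\delta)$ is smooth, we can extend this lift successively modulo all powers of $\Psi$. We obtain
\[
\varphi:\Spec\hat A\to\Omega,\qquad p\circ\varphi=c,\quad\delta\circ\varphi=\Psi.
\]
After inverting $\Psi$, the morphism $\varphi$ takes values in $\Omega\setminus D\subset E$. It then defines an element $\hat\zeta\in\hat M[1/\Psi]$, where $M$ is the $A$-module of sections of $c^*E$ and $\hat M=M\otimes_A\hat A$. The coordinates $z$ identify $\hat M$ with $\hat A^m$.

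For every $k$, we have $M[1/\Psi]/\Psi^kM=\hat M[1/\Psi]/\Psi^k\hat M$. Multiplication by $t$ is bijective on this module, because $t$ is invertible modulo $\Psi$. Hence there exists
\[
\zeta\in t^2M[1/\Psi]\qquad\mbox{with}\qquad\zeta\equiv\hat\zeta\pmod{\Psi^k\hat M}.
\]
We show that (2) holds if $k$ is large. For each polynomial $f\in\cO(X_0)[z]$, Taylor's formula gives
\begin{equation}\label{taylor}
f(\zeta)-f(\hat\zeta)\in\Psi^{k-k_f}\hat A,
\end{equation}
with $k_f$ independent of $k$. By Lemma \ref{chart}(1), $b(\hat\zeta)$ is invertible in $\hat A[1/\Psi]$. So $b(\zeta)\in b(\hat\zeta)(1+\Psi^{k-k_0}\hat A)$ with $k_0$ independent of $k$, and $b(\zeta)$ is invertible too if $k>k_0$. It follows that an estimate of the form \eqref{taylor} holds for every $f\in\cO(X_0)[z,1/b]$.

We apply it to $\delta$ and to a finite set of generators $f$ of the algebra $\cO(\Omega)$. For these, $f(\hat\zeta)=\varphi^*f$ lies in $\hat A$. Thus, for $k$ large,
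\[
f(\zeta)\in\hat A,\qquad\delta(\zeta)\in\Psi\,(1+\Psi\hat A).
\]
Each $f(\zeta)$ is also a rational function $\alpha/\beta$, with $\alpha,\beta\in A$ and $\beta$ invertible in $\hat A[1/\Psi]$, and we have just seen that $\alpha\in\beta\hat A$. The ring $\hat A$ is faithfully flat over $A':=(1+\Psi A)^{-1}A$, so $\alpha\in\beta A'$. Therefore all the $f(\zeta)$ are regular in a neighborhood of $Z$, and they define there a morphism to $\Omega$. In the same way, $\delta(\zeta)/\Psi$ is regular near $Z$ and equal to $1$ on $Z$.
\end{proof}

\begin{proposition}\label{vertical}
Suppose that $X$ is elliptic, and let $\lambda$ be the type of a pole of a spray on $X$. Then $\xi_\lambda(q)\in\Vel_q(P)$ for every $q\in P$.
\end{proposition}

\begin{proof}
Apply Lemmas \ref{multisection} and \ref{section} at $x:=\pi(q)$. For $q'\in\pi^{-1}(U)$ and $y:=\pi(q')$, set
\begin{equation}\label{newspray}
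C(q',t):=\lambda\Big(\frac{\Psi(y,0)}{\Psi(y,t)}\Big)\cdot\tilde s\big(\zeta(y,t),\,\tilde c(q',t)\big).
\end{equation}
As $\zeta(y,t)\in E_{c(y,t)}$ and $\Psi(y,0)$ is invertible, this defines a morphism to $P$ on the open set where $(y,t)\notin Z$.

We check that it extends across $Z$. For $(y,t)$ near $Z$ we have $c(y,t)\in X_0$, so we can write $\tilde c(q',t)=w(q',t)\cdot\sigma(c(y,t))$ with $w$ a morphism to $T$. By \eqref{defu}, the equivariance of $\tilde s$, and Lemma \ref{chart}(3),
\[
C(q',t)=\lambda\Big(\Psi(y,0)\,\frac{\delta(\zeta)}{\Psi(y,t)}\Big)\,w(q',t)\,u_0(\zeta)\cdot\sigma(s(\zeta)),
\]
where $\zeta=\zeta(y,t)$. By Lemmas \ref{chart} and \ref{section}(2), every factor on the right is regular near $Z$. Hence $C$ is a morphism $\pi^{-1}(U)\times\A^1\to P$.

Since $\zeta$ is divisible by $t^2$, the maps $\tilde s(\zeta,\tilde c)$ and $\tilde c$ agree modulo $t^2$. So $C(q',0)=q'$, that is, $C$ is a line spray at $q$, and differentiating \eqref{newspray} gives
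\[
\partial_tC(q,0)=\partial_t\tilde c(q,0)-\frac{\partial_t\Psi(x,0)}{\Psi(x,0)}\,\xi_\lambda(q).
\]
Both velocities lie in $\Vel_q(P)$, and the coefficient of $\xi_\lambda(q)$ is nonzero by Lemma \ref{multisection}(1).
\end{proof}

\section{Ellipticity of principal bundles}\label{results}

\subsection{Tori}

\begin{theorem}\label{torus}
Let $X$ be an elliptic variety, $T$ a torus, and $P\to X$ a principal $T$-bundle. The following conditions are equivalent:
\begin{enumerate}
\item $P$ is elliptic;
\item $\cO(P)^*=\K^*$;
\item the homomorphism $\Hom(T,\Gm)\to\Pic(X)$ of \eqref{type} is injective.
\end{enumerate}
In particular, a $\Gm$-bundle over $X$ is elliptic if and only if its class has infinite order in $\Pic(X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{necessary}, we only need to show that (2) implies (1). By Proposition \ref{enough}, no nontrivial character is orthogonal to the types of all the poles of all the sprays on $X$. So these types span $\Hom(\Gm,T)\otimes\mathbb{Q}$. Proposition \ref{vertical} then gives $\ker(d_q\pi)\subset\Vel_q(P)$ for every $q\in P$. Together with \eqref{horizontal}, this yields $\Vel_q(P)=T_qP$, and we conclude by Theorem \ref{local}(2).
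\end{proof}

\begin{corollary}\label{cones}
Let $X\subset\P^N$ be a smooth projective variety of dimension $n\geq1$. Then $X$ is elliptic if and only if its punctured cone $\widehat X$ is elliptic. In this case there is a surjective morphism $\A^{n+2}\to\widehat X$, and any finite sequence of distinct points of $\widehat X$ can be sent to any other of the same length by an endomorphism of $\widehat X$.
\end{corollary}

\begin{proof}
The class of $\cO_X(-1)$ has infinite order, so the equivalence follows from Theorem \ref{torus} and Proposition \ref{necessary}(2). Every elliptic variety of dimension $m$ is an image of $\A^{m+1}$ by \cite[Theorem 1.2]{Kus22}. The last property holds for all quasi-affine elliptic varieties by \cite[Proposition 6.1]{KZ24b}.
\end{proof}

\begin{corollary}\label{complete}
If $X$ is complete and elliptic, then every nontrivial $\Gm$-bundle over $X$ is elliptic, and so is the universal torsor over $X$.
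\end{corollary}

\begin{proof}
The variety $X$ is unirational, hence simply connected \cite{Ser59}, and so $\Pic(X)$ is a free abelian group of finite rank. The universal torsor is by definition the torus bundle for which \eqref{type} is bijective.
\end{proof}

\begin{example}
These corollaries apply to every complete rational variety \cite{Ban24,Kal26}, to Verra fourfolds and general ordinary Gushel--Mukai fourfolds \cite{Zai26}, and to the resolutions of determinantal quartics constructed in \cite{DKZ26b}. For cubic hypersurfaces \cite{KZ25} and quartic double spaces \cite{DKZ26a} of dimension at least two, they recover the ellipticity of the cones from that of the base alone.
\end{example}

\begin{remark}\label{charp}
Theorem \ref{torus} fails in characteristic $\ell>0$. Let $P$ be the $\Gm$-bundle of $\cO(\ell)$ on $\P^1$, so that $\cO(P)^*=\K^*$. Its transition functions are $\ell$-th powers. Hence, if $z$ denotes the fiber coordinate, the forms $dz/z$ glue to a nowhere vanishing $1$-form on $P$. Along any morphism $\A^1\to P$ the bundle $\cO(1)$ becomes trivial, so $z$ becomes an $\ell$-th power and the form vanishes. Thus no spray on $P$ is dominating.
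\end{remark}

\subsection{Linear algebraic groups}
To pass from tori to arbitrary groups we need the following consequence of known results.

\begin{lemma}\label{extend}
Let $H$ be a linear algebraic group over $\K$ which is either finite, or connected without nontrivial characters. Let $V$ be an affine variety, and $Q$ a principal $H$-bundle over $V\times\A^1$. Then every section of $Q$ over $V\times\{0\}$ extends to $V\times\A^1$.
\end{lemma}

\begin{proof}
It is enough to show that $Q$ is trivial, since we can then correct any section by a morphism $V\to H$. If $H$ is finite, this holds because in characteristic zero every finite \'etale cover of $V\times\A^1$ comes from $V$.

Suppose that $H$ is semisimple. Over a field $F$ of characteristic zero, every principal $H$-bundle on $\A^1_F$ comes from $F$ \cite{RR84}. Taking $F=\K(V)$ and using the given section, we see that $Q$ is generically trivial. A generically trivial $H$-bundle on a smooth variety over $\K$ is Zariski locally trivial \cite{CTO92}. As $H$ is split and $V$ is smooth and affine, a Zariski locally trivial $H$-bundle on $V\times\A^1$ comes from $V$ \cite[\S3.3]{AHW18}. So $Q$ is trivial.

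In the remaining case, the quotient of $H$ by its unipotent radical is semisimple. By the previous case, the structure group of $Q$ reduces to this radical. Principal bundles under a unipotent group over an affine variety are trivial.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be an elliptic variety, $G$ a linear algebraic group, and $P\to X$ a principal $G$-bundle with $P$ connected. Then $P$ is elliptic if and only if $\cO(P)^*=\K^*$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{necessary}(1). Assume that it holds. Let $G^0$ be the identity component of $G$, and $G'\subset G^0$ the subgroup generated by its unipotent radical and its commutator subgroup. Then $G'$ is connected, it has no nontrivial characters, and $G^0/G'$ is a torus. Consider the tower of principal bundles
\[
P\longrightarrow P/G'\longrightarrow P/G^0\longrightarrow X,
\]
with groups $G'$, $G^0/G'$ and $G/G^0$ respectively.

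Let $f:Y'\to Y$ be the first or the last of these maps, let $q\in Y'$, and let $c:U\times\A^1\to Y$ be a line spray at $f(q)$. The variety $V:=f^{-1}(U)$ is affine. The pullback of $Y'$ by $(q',t)\mapsto c(f(q'),t)$ has a tautological section over $V\times\{0\}$. By Lemma \ref{extend} this section extends, which means that $c$ lifts to a line spray at $q$. Therefore $df(\Vel_q(Y'))\supset\Vel_{f(q)}(Y)$.

The last map is \'etale, so $P/G^0$ is elliptic. The invertible functions on $P/G'$ are constant, so $P/G'$ is elliptic by Theorem \ref{torus}. Finally, the Lie algebra of $G'$ is spanned by nilpotent elements $\nu$, and the velocities of the line sprays $(q,t)\mapsto\exp(t\nu)\cdot q$ span the tangent spaces to the fibers of $P\to P/G'$. Hence $\Vel_q(P)=T_qP$ for all $q$, and $P$ is elliptic.
\end{proof}

\section{Conclusions and open problems}\label{final}
Theorem \ref{main} decides the ellipticity of every connected principal bundle with linear structure group over an elliptic variety in characteristic zero. No hypothesis on the behavior of the sprays at infinity is needed. Several related questions are not answered by our argument.
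\begin{itemize}
\item Does every complete elliptic variety have, at each point, line sprays which extend to $U\times\P^1$ and whose velocities span the tangent space? We have avoided the hypothesis of Section \ref{known}, but we have not shown that it can fail for complete varieties.
\item Gromov asked whether ellipticity is a birational invariant of complete varieties, see \cite[\S4]{Zai24}. By Corollary \ref{complete} and Proposition \ref{necessary}(2), this is now equivalent to a question about their universal torsors.
\item In characteristic $\ell>0$, is a $\Gm$-bundle over a complete elliptic variety elliptic whenever its class is not divisible by $\ell$ in the Picard group? The argument of Remark \ref{charp} shows that this condition is necessary.
\end{itemize}

\begin{thebibliography}{DKZ26b}

\bibitem[AHW18]{AHW18} A.~Asok, M.~Hoyois, M.~Wendt. \emph{Affine representability results in $\A^1$-homotopy theory, II: Principal bundles and homogeneous spaces}. Geom. Topol. 22 (2018), 1181--1225.

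\bibitem[AKZ24]{AKZ24} I.~Arzhantsev, S.~Kaliman, M.~Zaidenberg. \emph{Varieties covered by affine spaces, uniformly rational varieties and their cones}. Adv. Math. 437 (2024), 109449.

\bibitem[Ban24]{Ban24} J.~Banecki. \emph{Retract rational varieties are uniformly retract rational}. arXiv:2411.17892.

\bibitem[CTO92]{CTO92} J.-L.~Colliot-Th\'el\`ene, M.~Ojanguren. \emph{Espaces principaux homog\`enes localement triviaux}. Publ. Math. IH\'ES 75 (1992), 97--122.

\bibitem[DKZ26a]{DKZ26a} A.~Dvorsky, S.~Kaliman, M.~Zaidenberg. \emph{Algebraic ellipticity of quartic double spaces}. arXiv:2610.07260.

\bibitem[DKZ26b]{DKZ26b} A.~Dvorsky, S.~Kaliman, M.~Zaidenberg. \emph{Algebraically elliptic resolutions in a family of determinantal quartic threefolds}. arXiv:2611.25122.

\bibitem[Gro89]{Gro89} M.~Gromov. \emph{Oka's principle for holomorphic sections of elliptic bundles}. J. Amer. Math. Soc. 2 (1989), 851--897.

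\bibitem[Kal24]{Kal24} S.~Kaliman. \emph{Gromov's ellipticity of principal $\Gm$-bundles}. Preprint, 2024.

\bibitem[Kal26]{Kal26} S.~Kaliman. \emph{A remark on Banecki's theorem}. arXiv:2608.07843.

\bibitem[KZ24a]{KZ24a} S.~Kaliman, M.~Zaidenberg. \emph{Gromov ellipticity and subellipticity}. Forum Math. 36 (2024); arXiv:2301.03058.

\bibitem[KZ24b]{KZ24b} S.~Kaliman, M.~Zaidenberg. \emph{Gromov ellipticity of cones over projective manifolds}. Math. Res. Lett. 31 (2024).

\bibitem[KZ25]{KZ25} S.~Kaliman, M.~Zaidenberg. \emph{Algebraic Gromov's ellipticity of cubic hypersurfaces}. arXiv:2402.04462.

\bibitem[Kus22]{Kus22} Y.~Kusakabe. \emph{Surjective morphisms onto subelliptic varieties}. Preprint, 2022.

\bibitem[RR84]{RR84} M.~S.~Raghunathan, A.~Ramanathan. \emph{Principal bundles on the affine line}. Proc. Indian Acad. Sci. Math. Sci. 93 (1984), 137--145.

\bibitem[Ser59]{Ser59} J.-P.~Serre. \emph{On the fundamental group of a unirational variety}. J. London Math. Soc. 34 (1959), 481--484.

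\bibitem[Zai24]{Zai24} M.~Zaidenberg. \emph{Algebraic Gromov ellipticity: a brief survey}. arXiv:2409.04776.

\bibitem[Zai26]{Zai26} M.~Zaidenberg. \emph{Algebraic ellipticity of Gushel--Mukai fourfolds and Verra-type varieties}. arXiv:2612.42305.

\end{thebibliography}
\end{document}
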